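\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\numberwithin{subsubsection}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{externalthm}{Theorem}
\swapnumbers
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{fact}[subsubsection]{Fact}

\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{\mathit{End}}
\DeclareMathOperator{\Hom}{\mathit{Hom}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ex}{Ex}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\POp}{\mathsf{P}}
\newcommand{\QOp}{\mathsf{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\unit}{\mathsf{1}}
\newcommand{\id}{\mathrm{id}}
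\newcommand{\cof}{\rightarrowtail}

\title[Algebras over props and homotopy invariance]{Algebras over props in model categories\\and\\homotopy invariance of diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $\infty$-category obtained by inverting the weak equivalences of algebras over a cofibrant prop. Its objects, morphisms and higher simplices are classified by function complexes of props, and it can be computed, one cell of the prop at a time, from the localization of the base category. The result applies to props with non-empty inputs in any symmetric monoidal model category satisfying a weak form of Fresse's limit monoid axioms. It applies to all cofibrant props in simplicial sets, topological spaces, simplicial modules and nonnegatively graded dg-modules, over any commutative ring.

For unbounded dg-modules we find the exact range of validity: one may allow operations without inputs, or operations without outputs, but not both. We also prove the transfer of structures, for props with non-empty inputs, under the sole assumption that tensor powers of cofibrant and fibrant objects are fibrant. An example in pointed simplicial sets shows that this assumption cannot be dropped.
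\end{abstract}

\maketitle

\part*{Foreword}

A prop $\POp$ in a symmetric monoidal category $\C$ describes operations $X^{\otimes m}\to X^{\otimes n}$ and the relations between them. An action of $\POp$ on $X$ is a morphism from $\POp$ to the endomorphism prop $\End_X$. When $\C$ has a homotopy theory, one expects the actions of a sufficiently free prop to depend only on the homotopy type of $X$. This principle goes back to Boardman and Vogt \cite{BV} in topology and to Kadeishvili \cite{Ka} in algebra. It was established for operads in model categories by Rezk \cite{R1} and by Berger and Moerdijk \cite{BM}. For props, the reference statement is the following one (see \cite{JY} for colored props).

\begin{externalthm}[B. Fresse \cite{F}]
Assume that $\C$ satisfies the limit monoid axioms and that $\POp$ is cofibrant. Let $X\to Y$ be a weak equivalence between cofibrant and fibrant objects. Every action of $\POp$ on $Y$ gives rise to an action on $X$, and the two algebras are joined by a chain of three weak equivalences of $\POp$-algebras.
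\end{externalthm}

The limit monoid axioms require tensor products to preserve certain fibrations. We shall see that, for unbounded dg-modules, a restriction on the operations of $\POp$ has to be added to this statement.

\medskip
A transfer theorem concerns isomorphism classes of objects in the localization of the category of algebras. The next question is to describe the whole space of objects. Rezk \cite{R1} answered it for operads (see \cite{Mu,Ca} for extensions), using the model structure on algebras. Algebras over a prop have in general neither products nor coproducts, so this method does not apply to them. Yalin obtained the dg case by other means.

\begin{externalthm}[S. Yalin \cite{Y2}]
Let $\POp$ be a cofibrant dg prop over a field. The forgetful map, from the nerve of quasi-isomorphisms of $\POp$-algebras to the nerve of quasi-isomorphisms of complexes, has homotopy fiber $\Map(\POp,\End_X)$ over $X$.
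\end{externalthm}

The same restriction is needed here. Yalin also proved that, in the dg setting, weakly equivalent cofibrant props have equivalent simplicial localizations of algebras \cite{Y1}.

\medskip
Non-invertible morphisms have been studied more recently. In characteristic zero, Hoffbeck, Leray and Vallette \cite{HLV} construct a simplicial category of $\infty$-morphisms over the cobar construction of a coproperad, and they identify its homotopy category with a localization. For involutive Frobenius algebras, Naef and Willwacher \cite{NW} compare this simplicial category with a category of lax monoidal functors. The closest result to ours computes the localization of strict morphisms in the case of coalgebras.

\begin{externalthm}[D. Petersen, V. Roca i Lucio, S. Yalin \cite{PRY}]
The coalgebras over a cofibrant dg operad over a field, localized at quasi-isomorphisms, form the $\infty$-category of homotopy coherent coalgebras.
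\end{externalthm}

Their proof treats free operads first and then proceeds by induction over cell attachments. They expect a version over arbitrary rings and a version outside the dg setting, and they mention ongoing work in this direction.

\part*{Introduction}

Our aim is to compute the entire localization of the category of algebras over a cofibrant prop, in the generality of model categories.

Let $\C$ be a cofibrantly generated closed symmetric monoidal model category with cofibrant unit $\unit$, and let $\C^\circ$ be its full subcategory of cofibrant and fibrant objects. Let $\Alg_\POp$ be the category of $\POp$-algebras with underlying object in $\C^\circ$, and strict morphisms. We write $L$ for the $\infty$-categorical localization at weak equivalences and we put $\V=L\C^\circ\simeq L\C$. We consider two conditions:
\begin{enumerate}
\item[(T1)] the object $X^{\otimes n}$ is fibrant for every $X\in\C^\circ$ and every $n\geq0$;
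\item[(T2)] the morphism $p^{\otimes n}$ is a fibration for every acyclic fibration $p$ of $\C^\circ$ and every $n\geq0$.
\end{enumerate}
Both follow from the limit monoid axioms when the unit is fibrant \cite[Proposition 6.7]{F}. Both hold for dg-modules (with the projective model structure) and for simplicial modules over any commutative ring $\kk$: all objects are fibrant, and $p^{\otimes n}$ is a split epimorphism.

A prop has \emph{non-empty inputs} if $\POp(0,0)=\unit$ and $\POp(0,n)$ is the initial object for $n>0$. Non-empty outputs are defined symmetrically. We work in any of the following settings, where $S$ is the set of allowed biarities $(m,n)$, with $m$ inputs and $n$ outputs.
\begin{enumerate}
\item[(I)] The category $\C$ satisfies (T1) and (T2), props have non-empty inputs, and $S=\{m\geq1\}$.
\item[(II)] The category $\C$ is that of unbounded dg-modules over $\kk$, props have non-empty outputs, and $S=\{n\geq1\}$.
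\item[(III)] The category $\C$ is cartesian (for instance simplicial sets or topological spaces), or is that of simplicial $\kk$-modules, or that of nonnegatively graded dg-modules over $\kk$. Props are arbitrary, and $S=\NN^2$.
\end{enumerate}
We call a morphism of props \emph{anodyne} if it has the left lifting property with respect to fibrations. We write $F_{mn}(T)$ for the free prop on an object $T$ in biarity $(m,n)$. Precise conventions, including those on function complexes, are in \S\ref{Background}.

\begin{mainthm}\label{Main}
In each of the settings \textup{(I--III)}, the following assertions hold for cofibrant props.
\begin{enumerate}
\item For every $r\geq0$, the space $\Map(\Delta^r,L\Alg_\POp)$ is equivalent to the nerve of the category of strict chains of algebras $A_0\to\dots\to A_r$ and their weak equivalences. If $X=(X_0\cof\dots\cof X_r)$ is a chain of cofibrations in $\C^\circ$, then there is a homotopy fiber sequence over $X$
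\[
\Map(\POp,\End_X)\to\Map(\Delta^r,L\Alg_\POp)\to\Map(\Delta^r,\V),
\]
compatible with restriction to subchains.
\item An anodyne morphism $\POp\to\QOp$ induces an equivalence $L\Alg_\QOp\to L\Alg_\POp$. So does every weak equivalence whenever the props form a semi-model category.
\item The functor $\POp\mapsto L\Alg_\POp$ sends pushouts along cofibrations to pullbacks of $\infty$-categories, and transfinite composites of cofibrations to limits.
\item For $T$ cofibrant and $(m,n)\in S$, the $\infty$-category $L\Alg_{F_{mn}(T)}$ is that of objects $X\in\V$ equipped with a morphism $T\otimes X^{\otimes m}\to X^{\otimes n}$ in $\V$. That is, it is the pullback $\V\times_{\V\times\V}\Fun(\Delta^1,\V)$.
\end{enumerate}
\end{mainthm}

The case $r=0$ of (1) contains the transfer theorem in these settings and extends Yalin's theorem to them. The case $r=1$ computes the mapping spaces: the homotopy fiber of $\Map_{L\Alg_\POp}(A,B)\to\Map_\V(A,B)$ over a cofibration $f$ is the homotopy fiber of
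\[
\Map(\POp,\End_{f})\to\Map(\POp,\End_A)\times\Map(\POp,\End_B)
\]
over the given actions.

Assertions (3) and (4) form a rectification theorem. Suppose $\POp$ is built from cells $F_{mn}(T)\to F_{mn}(T')$, where $T\cof T'$ is a cofibration of cofibrant objects. Then $L\Alg_\POp$ is obtained from $\V$ by adjoining the corresponding operations and homotopies in the $\infty$-categorical sense. This is the point-set side of the induction in \cite{PRY}, now for props, over any ring, and outside the dg setting. Coalgebras over a cofibrant operad fall under (I), since their prop is generated in biarities $(1,n)$.

For the transfer theorem itself, one hypothesis and two arrows suffice.

\begin{mainthm}\label{Transfer}
Assume only \textup{(T1)}. Let $\POp$ be a cofibrant prop with non-empty inputs, and let $Y$ be a $\POp$-algebra which is cofibrant in $\C$. Every $X\in\C^\circ$ weakly equivalent to $Y$ carries a $\POp$-action for which there are weak equivalences of $\POp$-algebras
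\[
X\xrightarrow{\sim}Z\xleftarrow{\sim}Y.
\]
\end{mainthm}

This applies whenever all objects are fibrant. Pointed topological spaces with the smash product are an example in which the limit monoid axioms fail: the trivial double cover of an interval loses path lifting when smashed with $S^0\vee S^0$.

One would like these theorems to hold for every base category and every cofibrant prop. Both extensions are false.

\begin{mainthm}\label{Sharp}\hspace*{2mm}
\begin{enumerate}
\item Let $\C$ be the category of unbounded dg-modules over a nonzero commutative ring, and let $S\subset\NN^2$ be arbitrary. Theorem~\ref{Main} holds for $S$-cofibrant props \textup{(\S\ref{Cofibrations})} if and only if $S\subset\{m\geq1\}$ or $S\subset\{n\geq1\}$. Moreover, for all $m,n\geq1$, there is a cofibrant free prop generated in biarities $(m,0)$ and $(0,n)$ which has a contractible algebra in $\C^\circ$ that no chain of algebra morphisms connects to $0$.
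\item In pointed simplicial sets, there is a cofibrant prop with non-empty inputs and outputs which acts on the point but on no other contractible Kan complex. Theorems~\ref{Main} and~\ref{Transfer} both fail in this category.
\end{enumerate}
\end{mainthm}

Three limitations remain. We do not know whether (T2) is necessary in setting (I). For props with operations without inputs, our proof needs condition (A$^-$) of \S\ref{Admissible}, which we verify only in settings (II) and (III). Finally, homotopy coherent structures are understood through assertions (1), (3) and (4); we do not construct comparison functors to the various theories of enriched $\infty$-operads and $\infty$-props.

\medskip
The proof uses endomorphism props of diagrams, following Rezk \cite{R1} and Fresse \cite{F}. We apply them to a variant of Szumi\l o's frames \cite{Sz,KS}. Tensor products in model categories of diagrams already play a role in \cite{Y2}. The main point here is that tensor powers of frames retain enough cofibrancy and fibrancy to turn cofibrations of props into Kan fibrations between spaces of frames. No limit, colimit or functorial factorization of algebras is needed.

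\subsection*{Overall plan}
In Part~\ref{PartFrames} we construct the spaces of frames of algebras and compare them with nerves of weak equivalences. In Part~\ref{PartInvariance} we prove the three theorems. The appendix contains the verification, for categories of modules, of the condition required in settings (II) and (III).

\part{Frames of algebras over a prop}\label{PartFrames}

\section{Props and localizations}\label{Background}
This section fixes our conventions and states the results on localizations which we take from the literature. Large categories and simplicial sets are regarded as small in a larger universe.

\subsubsection{Endomorphism props}
For diagrams $X,Y\colon R\to\C$ on a small category, put $\Hom_R(X,Y)=\int_{a}\Hom_\C(X_a,Y_a)$. Tensor products of diagrams are formed objectwise. The objects
\[
\End_X(m,n)=\Hom_R(X^{\otimes m},X^{\otimes n})
\]
form a prop, and morphisms $\POp\to\End_X$ correspond to liftings of $X$ to a diagram of $\POp$-algebras \cite[Proposition 6.4]{F}. The initial prop is denoted by $I$, so that $\Alg_I=\C^\circ$. The functor $F_{mn}$ is left adjoint to $\QOp\mapsto\QOp(m,n)$.

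\subsubsection{Cofibrations relative to a set of biarities}\label{Cofibrations}
Let $S\subset\NN^2$. A morphism of props is an \emph{(acyclic) $S$-fibration} if its components in the biarities of $S$ are (acyclic) fibrations. It is an \emph{$S$-cofibration} if it has the left lifting property with respect to acyclic $S$-fibrations, and it is \emph{$S$-anodyne} if it has this property with respect to all $S$-fibrations. A prop $\POp$ is \emph{$S$-cofibrant} if $I\to\POp$ is an $S$-cofibration. These are the notions meant in Theorems~\ref{Main} and~\ref{Transfer}. For $(m,n)\in S$, the functor $F_{mn}$ sends cofibrations to $S$-cofibrations and acyclic cofibrations to $S$-anodyne morphisms.

Fresse proves that props with non-empty inputs, and props with non-empty outputs, form semi-model categories with componentwise weak equivalences and fibrations. All props form a model category over simplicial sets, topological spaces and simplicial modules \cite[Theorems 4.9, 5.5, 5.7]{F}. In these structures, cofibrations between cofibrant props are $S$-cofibrations, and acyclic ones are $S$-anodyne. For $S=\NN^2$ this is immediate. For $S=\{m\geq1\}$, the inclusion of props with non-empty inputs has a right adjoint, which replaces $\QOp(0,n)$ by $I(0,n)$ and keeps the other components. This adjoint sends (acyclic) $S$-fibrations to (acyclic) fibrations. The case of outputs is symmetric.

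\subsubsection{Function complexes}
A \emph{resolution} of a prop $\QOp$ is a simplicial prop $E_\bullet$ with an acyclic $S$-fibration $E_0\to\QOp$ such that, for $(m,n)\in S$, the simplicial object $E_\bullet(m,n)$ is Reedy fibrant and its structure maps are weak equivalences. We put $\Map(\POp,\QOp)=\Mor(\POp,E_\bullet)$. In the presence of a semi-model structure, this is the usual homotopy function complex. In the remaining instances of (III), the notation refers to the resolution constructed in Proposition~\ref{Fibrations}.

\subsubsection{Classification diagrams}
For a category with weak equivalences $\A$, let $N_r\A$ be the nerve of the category $w\Fun([r],\A)$ of chains of length $r$ and objectwise weak equivalences. The simplicial space $N_\bullet\A$ is Rezk's classification diagram \cite{R2}. We call a simplicial space $N_\bullet$ a \emph{complete Segal space} if the maps $N_r\to N_{r-1}\times^h_{N_0}N_1$ are equivalences and the degeneracy $N_0\to N_1$ is an equivalence onto the components of invertible arrows. We do not require Reedy fibrancy.

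\begin{fact}\label{Localizations}\hspace*{2mm}
\begin{enumerate}
\item For every small category $R$, the functor $L(\C^R)\to\Fun(R,\V)$ is an equivalence \cite[Theorem 7.9.8]{Ci}.
\item The nerve of the weak equivalences of a model category is equivalent to the maximal $\infty$-groupoid of its localization \textup{(\cite{DK}, \cite[\S7.6]{Ci})}.
\item The complete Segal space generated by $N_\bullet\A$ is $\Map(\Delta^\bullet,L\A)$ \cite[Theorem 3.8]{MG}. In particular, if $N_\bullet\A$ is a complete Segal space, then the natural maps $N_r\A\to\Map(\Delta^r,L\A)$ are equivalences.
\end{enumerate}
\end{fact}

By (1), (2) and functorial replacement, we have $N_r\C^\circ\simeq N_r\C\simeq\Map(\Delta^r,\V)$. Hence $N_\bullet\C^\circ$ is a complete Segal space.

\section{Frames and their tensor powers}
We use two kinds of frames, distinguished by a sign. Positive frames generalize cylinders and serve in setting (I). Negative frames generalize path objects and serve in settings (II) and (III).

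\subsubsection{Categories of simplices}\label{Simplices}
Let $K$ be a simplicial set. The objects of $D^+K$ are all the simplices $\sigma\colon\Delta^k\to K$, degenerate or not. Its morphisms are the injective simplicial operators over $K$. Put $D^-K=(D^+K)^{op}$. We write $DK$ when the sign is fixed.

The category $D^+K$ is direct, and its slice over a $k$-simplex is the poset of non-empty subsets of $[k]$. Appending the vertex $k$ to a simplex defines an endofunctor $c$ of $D^+\Delta^k$, with natural transformations $\id\to c\leftarrow\mathrm{const}_k$. Thus $D\Delta^k$ is contractible.

The $p$-simplices of the nerve of $D^+K$ form the set $\coprod_{[k_0]\hookrightarrow\dots\hookrightarrow[k_p]}K_{k_p}$. So this nerve, as a functor of $K$, preserves colimits and monomorphisms. Consequently, a functor on $DK$ is the same as a compatible family of functors on $D\Delta^k$, indexed by the simplices of $K$. By induction on skeleta, the last vertex map from the nerve of $D^+K$ to $K$ is a weak equivalence.

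\subsubsection{Frames}\label{Frames}
Let $K$ be small and put $R=R(r,K)=[r]\times DK$. This is a Reedy category, in which $(i,\sigma)$ has degree $i+\dim\sigma$. We give $\C^R$ the Reedy model structure \cite[Chapter 15]{Hi}. It coincides with the projective structure on chains of length $r$ in the Reedy model category $\C^{DK}$. Explicitly:
\begin{itemize}
\item for the sign $+$, it is the projective structure on $\C^R$, and fibrations are objectwise;
\item for the sign $-$, cofibrations are the morphisms which are projective cofibrations on each $[r]\times\{\sigma\}$, and fibrations are those which are Reedy fibrations on each $\{i\}\times D^-K$.
\end{itemize}
The pushout-product axiom, applied to latching maps, gives the following property by adjunction. For a cofibration $U\to Z$ and a fibration $Z'\to Y$ in $\C^R$, the morphism
\begin{equation}\label{Corner}
\Hom_R(Z,Z')\to\Hom_R(U,Z')\times_{\Hom_R(U,Y)}\Hom_R(Z,Y)
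\end{equation}
is a fibration, and it is acyclic if either of the given morphisms is.

A diagram on $R$ is \emph{locally constant} if it sends the morphisms of each $\{i\}\times DK$ to weak equivalences. An \emph{$r$-frame on $K$} is a locally constant diagram which is cofibrant and fibrant in $\C^R$. Equivalently, it is a chain of $r$ cofibrations between $0$-frames. Its values lie in $\C^\circ$. The latching and matching objects at $(i,\sigma)$ involve only the faces of $\sigma$. Hence frames pull back along all maps of simplicial sets, and being a frame can be checked simplex by simplex.

We call a full subcategory $J\subset R$ \emph{closed} if, whenever it contains $(i,\sigma)$, it contains $(j,\tau)$ for all $j\leq i$ and all faces $\tau$ of $\sigma$. Restriction to $J$ does not change latching and matching objects.

\begin{lemm}\label{Restriction}
Let $J\subset R$ be closed.
\begin{enumerate}
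\item Let $f$ be a morphism of $\C^R$. Any factorization of $f|_J$ into a cofibration and an acyclic fibration extends to such a factorization of $f$. The same holds for factorizations into an acyclic cofibration and a fibration.
\item If $X$ is cofibrant and $Y$ is fibrant in $\C^R$, then $\Hom_R(X,Y)\to\Hom_J(X,Y)$ is a fibration.
\item This fibration is acyclic if, in addition, $X$ and $Y$ are locally constant and $J=[r]\times J_0$, where $J_0\subset DK$ induces a weak equivalence of nerves.
\end{enumerate}
\end{lemm}

\begin{proof}
Well-order the objects outside $J$ by nondecreasing degree and adjoin them one at a time. Each intermediate subcategory $J'$ is closed. When $a$ is adjoined to $J'$, the objects of the latching and matching categories of $a$ are in $J'$. By Reedy factorization, every morphism between $a$ and an object of $J'$ factors through one of them. The usual inductive construction of Reedy factorizations therefore proves (1).

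For the same reason, $\Hom_{J'\cup\{a\}}(X,Y)\to\Hom_{J'}(X,Y)$ is a base change of
\[
\Hom_\C(X_a,Y_a)\to\Hom_\C(L_aX,Y_a)\times_{\Hom_\C(L_aX,M_aY)}\Hom_\C(X_a,M_aY),
\]
where $L_a$ and $M_a$ denote latching and matching objects. This morphism is a fibration. So the morphism in (2) is the limit of a tower of fibrations, and is a fibration.

For (3), let $T\in\C$ be cofibrant. The adjunction between $-\otimes X$ and $\Hom_R(X,-)$ is a Quillen adjunction. With Fact~\ref{Localizations}(1), it gives
\[
[T,\Hom_R(X,Y)]\cong[T\otimes X,Y]\cong\pi_0\Map_{\Fun(R,\V)}(T\otimes X,Y).
\]
The same holds for $J$, compatibly with restriction. The diagrams $T\otimes X$ and $Y$ are locally constant. Locally constant functors form the full subcategory $\Fun(|DK|,\Fun([r],\V))$ of $\Fun(R,\V)$, where $|DK|$ is the $\infty$-groupoid completion. Since $|J_0|\simeq|DK|$, restriction induces a bijection on the sets above. As $T$ is arbitrary, our fibration is an isomorphism in the homotopy category, hence a weak equivalence.
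\end{proof}

\begin{lemm}\label{Powers}
Let $m\geq1$ for the sign $+$, and $m\geq0$ for the sign $-$. The functor $X\mapsto X^{\otimes m}$ on $\C^R$ preserves cofibrant objects, as well as cofibrations and acyclic cofibrations between them.
\end{lemm}

\begin{proof}
Let $J$ be a small category in which every product $J(a,-)\times J(b,-)$ is a coproduct of representable functors. The pushout-product of two projective generators $J(a,-)\cdot i$ and $J(b,-)\cdot j$ is then a coproduct of morphisms $J(c,-)\cdot(i\mathbin{\square}j)$. So the projective structure on $\C^J$ satisfies the pushout-product axiom. The assertion follows in $\C^J$ for $m\geq1$, because the power $f^{\otimes m}$ of $f\colon X\to Y$ is a composite of morphisms $X^{\otimes p}\otimes f\otimes Y^{\otimes q}$.

The category $[r]$ has this property, by taking maxima. So does $D^+K$: a pair of morphisms $\sigma\to\rho\leftarrow\tau$ factors uniquely through a pair $\sigma\to\rho'\leftarrow\tau$ of jointly surjective operators. The property passes to products, which settles the sign $+$.

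For the sign $-$, apply the case $J=[r]$ at each simplex. For $m=0$, note that the constant diagram $\unit=[r](0,-)\cdot\unit$ is projectively cofibrant.
\end{proof}

\subsubsection{Admissible sets of biarities}\label{Admissible}
Consider the following conditions on a pair $(m,n)$.
\begin{enumerate}
\item[(A$^+$)] We have $m\geq1$, and the functor $X\mapsto X^{\otimes n}$ sends objects of $\C^\circ$ to fibrant objects and acyclic fibrations of $\C^\circ$ to fibrations.
\item[(A$^-$)] For every $K$, the functor $X\mapsto X^{\otimes n}$ sends negative $0$-frames on $K$ to fibrant diagrams, and acyclic fibrations between such frames to fibrations.
\end{enumerate}
We call $S$ \emph{admissible} if all its elements satisfy (A$^+$), or all satisfy (A$^-$). We then use frames of the corresponding sign.

By Ken Brown's lemma, tensor powers preserve weak equivalences between cofibrant objects. Together with Lemma~\ref{Powers}, admissibility therefore gives, for every $r$-frame $X$ and every $(m,n)\in S$:
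\begin{equation}\label{Good}
\text{$X^{\otimes m}$ is cofibrant, $X^{\otimes n}$ is fibrant, and both are locally constant.}
\end{equation}

\begin{prop}\label{Settings}
The set $S$ is admissible in each of the settings \textup{(I--III)}.
\end{prop}

\begin{proof}
In setting (I), condition (A$^+$) is (T1) and (T2). In a cartesian category, condition (A$^-$) holds for every $n\geq0$, because products of fibrations are fibrations. The categories of modules are treated in Proposition~\ref{Modules} of the appendix.
\end{proof}

We shall prove Theorem~\ref{Main} for every admissible set $S$. We fix one until the end of \S\ref{Localization}.

\section{Spaces of frames of algebras}
We now organize frames of algebras into simplicial sets. We first study their dependence on the prop, and then show that they model the classification diagram.

\subsubsection{Definition}
Let $\Fr_r(\POp)$ be the simplicial set whose $k$-simplices are the functors $R(r,\Delta^k)\to\Alg_\POp$ whose underlying diagram is a frame. Put $\Fr_r=\Fr_r(I)$. A map $K\to\Fr_r(\POp)$ is an $r$-frame $X$ on $K$ together with a morphism $\POp\to\End_X$. The construction is simplicial in $r$ and contravariant in $\POp$. It sends colimits of props to limits of simplicial sets over $\Fr_r$.

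\begin{prop}\label{Fibrations}\hspace*{2mm}
\begin{enumerate}
\item If $\POp\to\QOp$ is an $S$-cofibration, then $\Fr_r(\QOp)\to\Fr_r(\POp)$ is a Kan fibration. It is acyclic if $\POp\to\QOp$ is $S$-anodyne.
\item Let $\POp$ be $S$-cofibrant. Every chain of cofibrations $X\colon[r]\to\C^\circ$ extends to a vertex $\widetilde X$ of $\Fr_r$, and the fiber of $\Fr_r(\POp)\to\Fr_r$ over $\widetilde X$ is $\Map(\POp,\End_X)$.
\item For $\POp$ $S$-cofibrant, the source map induces a Kan fibration
\[
g\colon\Fr_1(\POp)\to\Fr_0(\POp)\times_{\Fr_0}\Fr_1.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $X$ be an $r$-frame on $K$ and let $K'\subset K$. By \eqref{Good} and Lemma~\ref{Restriction}, the restriction $\End_X\to\End_{X|K'}$ is an $S$-fibration. It is acyclic if $K'\subset K$ is a weak equivalence.

(1) A lifting problem for $K'\subset K$ amounts to a frame $X$ on $K$ and a lifting problem of props
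\[
\xymatrix{\POp\ar[r]\ar[d]&\End_X\ar[d]\\ \QOp\ar[r]\ar@{.>}[ur]&\End_{X|K'}.}
\]
It has a solution if $K'\subset K$ is a horn inclusion. If $\POp\to\QOp$ is $S$-anodyne, it has a solution for every inclusion.

(2) Let $J_0\subset D\Delta^0$ consist of the $0$-simplex. The composite of $X$ with the projection $R(r,\Delta^0)\to[r]$ is fibrant for the sign $+$ and cofibrant for the sign $-$. By Lemma~\ref{Restriction}(1), it has a cofibrant, respectively fibrant, replacement $\widetilde X$ which is a frame and equals $X$ on $[r]\times J_0$.

Let $E_k$ be the endomorphism prop of the pullback of $\widetilde X$ to $\Delta^k$. The fiber in question is $\Mor(\POp,E_\bullet)$. The matching map of $E_k$ is restriction to $\partial\Delta^k$, so it is an $S$-fibration. Restrictions to vertices are acyclic $S$-fibrations, so all structure maps are weak equivalences in the biarities of $S$. Finally, $E_0\to\End_X$ is an acyclic $S$-fibration by Lemma~\ref{Restriction}(3). Thus $E_\bullet$ is a resolution of $\End_X$.

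(3) Let $\Lambda\subset\Delta^k$ be a horn and $X$ a $1$-frame on $\Delta^k$. Let $J$ be the closed subcategory on the objects of $\{0\}\times D\Delta^k$ and of $[1]\times D\Lambda$. A morphism between these two parts factors through their intersection. Hence
\[
\End_{X|J}=\End_{X_0}\times_{\End_{X_0|\Lambda}}\End_{X|\Lambda}.
\]
It follows that $\End_{X|J}\to\End_{X|\Lambda}$ is an acyclic $S$-fibration. So is $\End_X\to\End_{X|\Lambda}$. By the two-out-of-three axiom, the $S$-fibration $\End_X\to\End_{X|J}$ is acyclic. A horn lifting problem for $g$ asks to lift a morphism $\POp\to\End_{X|J}$ to $\End_X$, and this is now possible.
\end{proof}

The next lemma is our substitute for factorizations in the category of algebras. Its proof uses the base change argument of \cite[Lemma 8.3]{F}.

\begin{lemm}\label{Insertion}
Let $\POp$ be $S$-cofibrant. Let $U\to Z\to Y$ be a factorization in $\C^R$ of a morphism of diagrams of $\POp$-algebras. Suppose that, for each $(m,n)\in S$, the morphism $U^{\otimes m}\to Z^{\otimes m}$ is a cofibration, the morphism $Z^{\otimes n}\to Y^{\otimes n}$ is a fibration, and one of them is acyclic. Then $Z$ has a $\POp$-action for which both arrows are morphisms of algebras.

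The same holds with $U$ omitted and $U^{\otimes m}$ replaced by the initial diagram, or with $Y$ omitted and $Y^{\otimes n}$ replaced by the terminal diagram.
\end{lemm}

\begin{proof}
In biarity $(m,n)$, the restriction $\End_{\{U\to Z\to Y\}}\to\End_{\{U\to Y\}}$ is a base change of
\[
\Hom_R(Z^{\otimes m},Z^{\otimes n})\to
\Hom_R(U^{\otimes m},Z^{\otimes n})\times_{\Hom_R(U^{\otimes m},Y^{\otimes n})}\Hom_R(Z^{\otimes m},Y^{\otimes n}).
\]
By \eqref{Corner}, this restriction is an acyclic $S$-fibration, so the action of $\POp$ lifts. The two variants are proved in the same way.
\end{proof}

For a category $W$, let $\Ex W$ be the simplicial set whose $k$-simplices are the functors $D\Delta^k\to W$. Maps $K\to\Ex W$ correspond to functors $DK\to W$. The first part of the next lemma follows a classical argument \cite{LTW}.

\begin{lemm}\label{Compression}\hspace*{2mm}
\begin{enumerate}
\item The simplicial set $\Ex W$ is connected to the nerve of $W$ by a natural chain of weak equivalences.
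\item Let $Q\subset\Ex W$ be a simplicial subset. For a map $Y\colon K\to\Ex W$ with $K$ finite, put $K'=Y^{-1}Q$. Suppose that every such $Y$, viewed as a functor on $DK$, is connected to a map $K\to Q$ by a chain of natural transformations which are identities on $DK'$. Then $Q\to\Ex W$ is a weak equivalence.
\end{enumerate}
\end{lemm}

\begin{proof}
There is a natural functor $D(K\times\Delta^1)\to DK\times[1]$. Its second component takes the last vertex for the sign $+$, and the first vertex for the sign $-$. So a natural transformation of functors $DK\to W$ gives a simplicial homotopy, which is constant wherever the transformation is the identity. In particular, $\Ex$ sends natural transformations to homotopies.

Consider the bisimplicial set of functors $D\Delta^k\times[l]\to W$. For fixed $l$ it is $\Ex(W^{[l]})$, and the map from $\Ex W$ is a homotopy equivalence because $[l]$ has a terminal object. For fixed $k$ it is the nerve of $W^{D\Delta^k}$, and the map from the nerve of $W$ is a homotopy equivalence by the contraction of \S\ref{Simplices}. Both $\Ex W$ and the nerve of $W$ thus map to the diagonal by weak equivalences. This proves (1).

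In (2), a map from a disk and its boundary to $(|\Ex W|,|Q|)$ factors through $(|K|,|K\cap Q|)$ for a finite subcomplex $K\subset\Ex W$. By assumption it deforms into $|Q|$ relative to the boundary. The conclusion follows.
\end{proof}

\begin{prop}\label{Comparison}
For $\POp$ $S$-cofibrant, the inclusion
\[
\Fr_r(\POp)\subset\Ex\bigl(w\Fun([r],\Alg_\POp)\bigr)
\]
is a weak equivalence. Hence $\Fr_r(\POp)\simeq N_r\Alg_\POp$, naturally in $\POp$ and in $[r]$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{Compression}(2). Let $Y\colon R(r,K)\to\Alg_\POp$ be locally constant, and a frame over $K'$. By Lemma~\ref{Restriction}(1), all the replacements below can be chosen to be identities over $K'$. An identity which is a morphism of algebras forces the two actions to agree, so the actions over $K'$ do not change either.

\emph{The sign $+$.} Choose an acyclic fibration $Z\to Y$ in $\C^R$ with $Z$ cofibrant. Then $Z$ is a frame. For $(m,n)\in S$, the diagram $Z^{\otimes m}$ is cofibrant, and $Z^{\otimes n}\to Y^{\otimes n}$ is an acyclic fibration by (A$^+$). Lemma~\ref{Insertion}, with $U$ omitted, makes $Z\to Y$ a weak equivalence of diagrams of algebras.

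\emph{The sign $-$.} View $Y$ as a chain $Y_0\to\dots\to Y_r$ of cofibrant objects of $\C^{D^-K}$. We arrange, by descending induction on $j$, that the tail $Y_j\to\dots\to Y_r$ is a frame. Suppose this has been done for $j+1$; for $j=r$ there is no assumption.

We first turn the arrows of the tail into cofibrations. Put $Z_j=Y_j$. For $i=j+1,\dots,r$ in turn, factor the composite $Z_{i-1}\to Y_{i-1}\to Y_i$ as
\[
Z_{i-1}\cof Z_i\overset{\sim}{\twoheadrightarrow}Y_i.
\]
The second arrow is an acyclic fibration of $0$-frames. By Lemma~\ref{Powers} and (A$^-$), Lemma~\ref{Insertion} makes this a factorization of algebras. Replace $Y_i$ by $Z_i$ for $i>j$. The new chain maps to the old one by a weak equivalence, and its tail $U=(Z_j\cof\dots\cof Z_r)$ is cofibrant in $\C^{R(r-j,K)}$.

Next choose an acyclic cofibration $U\to U'$ in this category with $U'$ fibrant. Then $U'$ is a frame. For $(m,n)\in S$, the morphism $U^{\otimes m}\to U'^{\otimes m}$ is an acyclic cofibration and $U'^{\otimes n}$ is fibrant. The last variant of Lemma~\ref{Insertion} makes $U\to U'$ a morphism of diagrams of algebras. Replace the tail by $U'$, using the composite $Y_{j-1}\to Y_j\to U'_j$ when $j>0$. This completes the induction step.
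\end{proof}

\part{Homotopy invariance of structures and diagrams}\label{PartInvariance}

\section{The localization of the category of algebras}\label{Localization}
We now prove Theorem~\ref{Main}. It remains to show that the spaces of frames compute the localization, and to identify them for free props.

\begin{prop}\label{Segal}
If $\POp$ is $S$-cofibrant, then $\Fr_\bullet(\POp)$ is a complete Segal space. Consequently, we have natural equivalences
\begin{equation}\label{Model}
\Fr_r(\POp)\simeq N_r\Alg_\POp\simeq\Map(\Delta^r,L\Alg_\POp).
\end{equation}
\end{prop}

\begin{proof}
We know that $\Fr_\bullet\simeq N_\bullet\C^\circ$ is a complete Segal space, and that each $\Fr_r(\POp)\to\Fr_r$ is a Kan fibration. Consider the diagram
\[
\xymatrix{\Fr_r(\POp)\ar[r]\ar[d]&\Fr_{r-1}(\POp)\times_{\Fr_{r-1}}\Fr_r\ar[r]\ar[d]&\Fr_{r-1}(\POp)\ar[d]\\
\Fr_1(\POp)\ar[r]^-{g}&\Fr_0(\POp)\times_{\Fr_0}\Fr_1\ar[r]&\Fr_0(\POp),}
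\]
obtained by separating the last arrow of a chain from the preceding ones. The two fiber products are homotopy fiber products. The right square is therefore homotopy cartesian, by the Segal condition for $\Fr_\bullet$. The left square is cartesian, since a frame is a chain of cofibrations between $0$-frames. It is homotopy cartesian because $g$ is a Kan fibration. This proves the Segal condition.

An action on the diagram $\id\colon X\to X$ is the same as an action on $X$. So the degeneracy $\Fr_0(\POp)\to\Fr_1(\POp)$ is the base change of $\Fr_0\to\Fr_1$ along a Kan fibration. It is thus an equivalence onto the components of those arrows whose image in $\Fr_1$ is invertible. These components contain every invertible arrow of $\Fr_1(\POp)$. Each of them contains an identity, and so consists of invertible arrows. This proves completeness.

The equivalences \eqref{Model} follow from Proposition~\ref{Comparison} and Fact~\ref{Localizations}(3).
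\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}, assertions \textup{(1--3)}]
Assertion (1) follows from \eqref{Model} and Proposition~\ref{Fibrations}(1--2). For compatibility with subchains, use the restrictions of the frame $\widetilde X$.

The functors $\Map(\Delta^r,-)$ jointly detect equivalences and limits of $\infty$-categories. The first part of (2) thus follows from Proposition~\ref{Fibrations}(1). For the second, let $f\colon\POp\to\QOp$ be a weak equivalence of cofibrant props in a semi-model category. Factor $(f,\id)\colon\POp\vee\QOp\to\QOp$ as a cofibration followed by an acyclic fibration $\QOp'\to\QOp$. Both $\POp\to\QOp'$ and $\QOp\to\QOp'$ are $S$-anodyne. The latter is a section of $\QOp'\to\QOp$. So all three morphisms induce equivalences, and so does $f$.

The functor $\Fr_r(-)$ sends a pushout along an $S$-cofibration to a pullback along a Kan fibration. It sends a transfinite composite of $S$-cofibrations to the limit of a continuous tower of Kan fibrations over $\Fr_r$. These are homotopy limits, which proves (3).
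\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}, assertion \textup{(4)}]
Put $\POp=F_{mn}(T)$. The structure morphism of an algebra gives a commutative square of categories with weak equivalences
\begin{equation}\label{Square}
\vcenter{\xymatrix{\Alg_\POp\ar[r]\ar[d]&\C^{[1]}\ar[d]\\ \C^\circ\ar[r]&\C\times\C,}}
\end{equation}
whose bottom arrow is $X\mapsto(T\otimes X^{\otimes m},X^{\otimes n})$. At each corner we have $N_r\simeq\Map(\Delta^r,L-)$, by \eqref{Model} and Fact~\ref{Localizations}. The right-hand arrow localizes to $\Fun(\Delta^1,\V)\to\V\times\V$. It therefore suffices to show that $N_r$ sends \eqref{Square} to a homotopy cartesian square.

Let $B^c,B^f\subset\Ex(w\Fun([r],\C))$ consist of the cofibrant, respectively fibrant, locally constant diagrams. Let $H\subset\Ex(w\Fun([r],\C^{[1]}))$ consist of the morphisms with source in $B^c$ and target in $B^f$. These three inclusions are weak equivalences by Lemma~\ref{Compression}(2): use Lemma~\ref{Restriction}(1) to replace the source cofibrantly and the target fibrantly, without changing them over $K'$. By \eqref{Good}, the image of \eqref{Square} under $N_r$ is thus equivalent to
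\[
\xymatrix{\Fr_r(\POp)\ar[r]\ar[d]&H\ar[d]\\ \Fr_r\ar[r]&B^c\times B^f.}
\]
This square is cartesian. A horn lifting problem for its right-hand arrow asks to lift a morphism from $\unit$ along one of the acyclic fibrations of Lemma~\ref{Restriction}(3). Since $\unit$ is cofibrant, this arrow is a Kan fibration, and the square is homotopy cartesian.
\end{proof}

\section{Transfer along cofibrations}
The proof of Theorem~\ref{Transfer} is independent of frames. It replaces the path objects of \cite{F} by a cylinder, so that no tensor power of a fibration occurs.

\begin{proof}[Proof of Theorem~\ref{Transfer}]
Since $Y$ is cofibrant and $X$ is fibrant, there is a weak equivalence $f\colon Y\to X$. Factor $(\id,f)\colon X\amalg Y\to X$ as a cofibration $X\amalg Y\to Z$ followed by an acyclic fibration. Then $Z\in\C^\circ$, and $X\to Z$ and $Y\to Z$ are acyclic cofibrations. It suffices to prove that
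\[
\End_{\{X\to Z\leftarrow Y\}}\to\End_Y
\]
is an acyclic fibration in each biarity $(m,n)$ with $m\geq1$, for then the action on $Y$ lifts.

Fix such a biarity and write $H_{UV}=\Hom_\C(U^{\otimes m},V^{\otimes n})$. By (T1), the objects $X^{\otimes n}$ and $Z^{\otimes n}$ are fibrant. Hence $H_{XX}\to H_{XZ}$ is a weak equivalence of fibrant objects, and $H_{ZZ}\to H_{XZ}$ and $H_{ZZ}\to H_{YZ}$ are acyclic fibrations. Put $E=H_{XX}\times_{H_{XZ}}H_{ZZ}$. Then $E\to H_{XX}$ is an acyclic fibration. By the two-out-of-three axiom, $E\to H_{ZZ}$ is a weak equivalence, and so is $E\to H_{YZ}$.

As $m\geq1$, the object $X^{\otimes m}\amalg Y^{\otimes m}$ is a summand of $(X\amalg Y)^{\otimes m}$ with cofibrant complement. So $X^{\otimes m}\amalg Y^{\otimes m}\to Z^{\otimes m}$ is a cofibration, and $H_{ZZ}\to H_{XZ}\times H_{YZ}$ is a fibration. Its base change $E\to H_{XX}\times H_{YZ}$ is a fibration too. Since $H_{XX}$ is fibrant, we conclude that $E\to H_{YZ}$ is an acyclic fibration. The morphism under study is its base change along $H_{YY}\to H_{YZ}$.
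\end{proof}

\section{Counterexamples}
We finally prove Theorem~\ref{Sharp}. In the first example, strict morphisms preserve a scalar which is not a homotopy invariant. In the second, a tensor square is not fibrant and has too few homotopies.

\begin{proof}[Proof of Theorem~\ref{Sharp}, assertion \textup{(1)}]
Enlarging $S$ enlarges the classes of $S$-cofibrations and $S$-anodyne morphisms. So the condition on $S$ is sufficient, by settings (I) and (II).

Conversely, suppose that $S$ contains pairs $(m,0)$ and $(0,n)$. Let $C=\kk y\oplus\kk\,dy$, with $y$ in degree $0$. This complex is cofibrant and contractible, and a chain map from $C$ is the same as an element of degree $0$ of its target. Let $\epsilon\colon C\to\kk$ be the chain map with $\epsilon(y)=1$.

If $(0,0)\in S$, then $I\to F_{00}(C)$ is $S$-anodyne. An algebra over $F_{00}(C)$ is a complex together with a scalar, and morphisms exist only between algebras with the same scalar. So assertion (2) of Theorem~\ref{Main} fails.

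Now let $m,n\geq1$. Put $\POp=F_{m0}(\kk)$ and $\QOp=\POp\vee F_{0n}(C)$. The morphism $\POp\to\QOp$ is $S$-anodyne. A $\QOp$-algebra is a triple $(X,e,u)$, where $e\colon X^{\otimes m}\to\kk$ is a chain map and $u\in X^{\otimes n}$ has degree $0$. The scalar
\[
\lambda(X,e,u)=e^{\otimes n}(u^{\otimes m})\in\kk
\]
is preserved by every morphism of algebras. It equals $1$ for $(C,\epsilon^{\otimes m},y^{\otimes n})$ and $0$ for $(C,\epsilon^{\otimes m},0)$. These two algebras have the same image in $\Alg_\POp$, so assertion (2) fails again. The first is not connected to the zero algebra either.
\end{proof}

\subsubsection{Remark}
Over a field of characteristic zero, the prop $\QOp$ is cofibrant in the model category of all dg props. This is why the statements of \cite{F} and \cite{Y2} quoted in the foreword need a restriction. In \cite{F}, the step concerned is the case $n=0$ of Proposition 6.7(3): the diagonal $\kk\to\kk\times\kk$ is not a fibration of unbounded dg-modules. It is a fibration of nonnegatively graded dg-modules and of simplicial modules, in accordance with setting (III).

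\begin{proof}[Proof of Theorem~\ref{Sharp}, assertion \textup{(2)}]
Let $\POp$ be the pushout of
\[
I\leftarrow F_{22}(\partial\Delta^1_+)\to F_{22}(\Delta^1_+),
\]
where the two vertices are sent to the identity and to the transposition $\tau$. This prop is cofibrant and has non-empty inputs and outputs. An action on $X$ is a homotopy $h\colon\Delta^1_+\wedge X\wedge X\to X\wedge X$ from $\id$ to $\tau$. The point has such an action. We claim that there is none on a Kan complex $X$ whose base point component is not reduced to the base point.

Call a simplex \emph{trivial} if it is the base point or one of its degeneracies. A nontrivial simplex of $X\wedge X$ has a unique preimage in $X\times X$. Choose a nontrivial simplex $x\colon\Delta^k\to X$ which sends some vertex $a\in[k]$ to the base point. Let $E$ be the nerve of the contractible groupoid on the set $[k]$. Its simplices are the non-empty words in $[k]$. Since $X$ is a Kan complex, $x$ extends to a map $e\colon E\to X$. Thus $e(c)=x$ for the word $c=01\cdots k$.

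Suppose that $h$ exists, and let $f\colon\Delta^1\times E\times E\to X\wedge X$ be induced by $h$ and $e$. A simplex of the source is a triple $w=(t,v,v')$ of words of equal length, where $t$ is a nondecreasing word in $\{0,1\}$. Write $\bar b$ for the letter $b$ repeated $k+1$ times. Put $u_0=(\bar0,c,c)$ and $u_1=(\bar1,c,c)$. Both are sent by $f$ to the nontrivial simplex $(x,x)$.

For every $w$, the concatenation $u_0wu_1$ is a simplex, and its image is nontrivial because it has $f(u_0)$ as a face. Let $\tilde f(w)\in X\times X$ be the face corresponding to $w$ of the unique preimage of $f(u_0wu_1)$. Then $\tilde f$ lifts $f$, and it commutes with faces by uniqueness of preimages. If $t$ is constantly $0$, uniqueness applied to the face $u_0w$ gives $\tilde f(w)=(e(v),e(v'))$. If $t$ is constantly $1$, the face $wu_1$ gives $\tilde f(w)=(e(v'),e(v))$.

Take $w=(\bar0\bar1,\bar a\bar a,cc)$. The simplex $f(w)$ is trivial, because $e(\bar a\bar a)$ is. But $\tilde f(w)$ has the faces $(*,x)$ and $(x,*)$, so neither of its coordinates is trivial. This contradiction proves the claim.

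Hence the action on the point transfers to no other contractible Kan complex, and Theorem~\ref{Transfer} fails. Moreover, the sphere $S^2$ is not in the essential image of $L\Alg_\POp\to\V$. Assertions (3) and (4) of Theorem~\ref{Main} would put it there, since the transposition of $S^2\wedge S^2$ has degree $1$.
\end{proof}

\renewcommand{\thesection}{\Alph{section}}
\setcounter{section}{0}
\part*{Appendix: tensor powers of frames of modules}

We verify condition (A$^-$) for dg-modules and simplicial modules, which completes the proof of Proposition~\ref{Settings}. All frames in this appendix are negative $0$-frames.

\section{Systems of modules on a simplex}

\subsubsection{Flabby systems and Kan systems}
Matching maps at a $k$-simplex involve only its faces. We may therefore work with contravariant functors $G$ from the non-empty subsets of $[k]$ to $\kk$-modules, which we call \emph{systems}. For $B\subset A$, put
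\[
M_A^BG=\lim\{G(A')\mid B\subset A'\subsetneq A,\ A'\neq\emptyset\}.
\]
The matching object is $M_AG=M_A^\emptyset G$. We call $G$ \emph{flabby} if $G(A)\to M_AG$ is onto for all $A$. We call it \emph{Kan} if $G(A)\to M_A^BG$ is onto whenever $\emptyset\neq B\subset A$. Both classes are closed under direct sums and retracts.

\begin{lemm}\label{Systems}\hspace*{2mm}
\begin{enumerate}
\item If $0\to F\to G\to H\to0$ is exact and $F$ is flabby, then $G(A)\to H(A)\times_{M_AH}M_AG$ is onto.
\item If $F$ is flabby with projective values and $G$ is Kan, then $F\otimes G$ is flabby.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Given $(h,g')$ in the fiber product, lift $h$ to $g\in G(A)$. The difference between $g'$ and the image of $g$ lies in $M_AF$. Lift this difference to $F(A)$ and add it to $g$.

(2) For a module $N$ and $B\neq\emptyset$, let $N[B]$ be the system with constant value $N$ on the sets containing $B$, and value $0$ elsewhere. Morphisms $F\to N[B]$ correspond to linear maps $F(B)\to N$. The module $M_A(N[B])$ is $N$ if $B\subsetneq A$, and is $0$ otherwise.

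Put $F_B=\ker(F(B)\to M_BF)$. We choose retractions $F(B)\to F_B$, by induction on the size of $B$, which induce isomorphisms $F(A)\cong\bigoplus_{B\subset A}F_B$. Suppose this has been done for the proper subsets of $A$. Then $M_AF\cong\bigoplus_{B\subsetneq A}F_B$ is projective. So the surjection $F(A)\to M_AF$ splits, which gives the next retraction. We obtain $F\cong\bigoplus_BF_B[B]$ with each $F_B$ projective.

By taking direct sums and retracts, we are reduced to $F=\kk[B]$. The matching map of $\kk[B]\otimes G$ at $A$ is $G(A)\to M_A^BG$ if $B\subset A$, and has zero target otherwise. It is onto in both cases.
\end{proof}

\begin{lemm}\label{KanSystems}
Let $X$ be a frame of dg-modules, unbounded or nonnegatively graded, or of simplicial modules. On each simplex and in each degree $q$, the system $X_q$ is Kan and has projective values.
\end{lemm}

\begin{proof}
The values of $X$ are cofibrant, hence degreewise projective. Since $M_A^AX=0$, we may assume $\emptyset\neq B\subsetneq A$. Pull $X$ back to the simplex $\Delta^A$. Let $\Lambda\subset\Delta^A$ be the union of the facets $A\setminus\{a\}$ with $a\notin B$. It is a cone with apex any element of $B$, so it is contractible.

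The nondegenerate simplices of $\Lambda$ form a closed contractible subcategory $J_0\subset D^-\Delta^A$. We have $\lim_{J_0}X=M_A^BX$, because a compatible family in $M_A^BX$ extends uniquely to a face $A'$ of $\Lambda$, by restriction from $A'\cup B$. The constant diagram $\unit$ is cofibrant for the sign $-$. By Lemma~\ref{Restriction}(3), the morphism $\lim_{D^-\Delta^A}X\to M_A^BX$ is an acyclic fibration, and is therefore onto in each degree. It factors through $X(A)$, which proves the lemma.
\end{proof}

\begin{prop}\label{Modules}
Condition \textup{(A$^-$)} holds for $n\geq1$ in unbounded dg-modules. It holds for all $n\geq0$ in nonnegatively graded dg-modules and in simplicial modules.
\end{prop}

\begin{proof}
For $n=0$, the matching maps of the constant diagram $\kk$ are $\kk\to0$, the diagonal $\kk\to\kk\times\kk$, and isomorphisms. They are fibrations in the last two categories, where surjectivity is required only in positive (normalized) degrees. The zeroth power of a morphism is an identity.

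Let $n\geq1$. We use the following consequence of Lemma~\ref{Systems}(2): a flabby system with projective values remains flabby after tensoring with any finite number of Kan systems with projective values. By Lemma~\ref{KanSystems}, the components of frames may serve as such factors.

Let $X$ be a frame. In the unbounded case, a diagram is fibrant if and only if its components are flabby in all degrees. In the nonnegatively graded case, the condition concerns positive degrees only. In each relevant degree, $X^{\otimes n}$ is a direct sum of systems $X_{q_1}\otimes\dots\otimes X_{q_n}$ with at least one flabby factor. So $X^{\otimes n}$ is fibrant.

In the simplicial case, the Dold--Kan decomposition gives $X_q=X_0\oplus X'_q$. Here $X'_q$ is a direct sum of copies of the normalized components of degrees $1,\dots,q$, each of which occurs. Thus a diagram of simplicial modules is fibrant if and only if all the systems $X_q/X_0$ are flabby. Now $X_q^{\otimes n}/X_0^{\otimes n}$ is a direct sum of tensor products of $X_0$ and $X'_q$, each with at least one factor $X'_q$. So $X^{\otimes n}$ is again fibrant.

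Finally, let $p\colon Z\to X$ be an acyclic fibration of frames, with kernel $F$. The morphism $F\to0$ is an acyclic fibration, so each $F_q$ is flabby. At each object and in each degree, $p$ is a split surjection of projective modules, so $F_q$ has projective values. The power $p^{\otimes n}$ is a composite of surjections $X^{\otimes i}\otimes p\otimes Z^{\otimes j}$. Their kernels $X^{\otimes i}\otimes F\otimes Z^{\otimes j}$ are flabby in each degree. By Lemma~\ref{Systems}(1), their relative matching maps are onto in each degree. Hence $p^{\otimes n}$ is a fibration.
\end{proof}

\end{document}
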